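\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The edit distance for Reeb graphs of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Fabio and Landi showed that, on a closed orientable surface, the largest stable distance between labeled Reeb graphs is an edit distance. We prove the same for every closed manifold of dimension at least two. From dimension three on, the optimal distance depends only on the corank $r$ of the fundamental group: it is the least cost of editing through graphs with at most $r$ independent cycles. It lies between the universal distance and twice that distance, and the factor $2$ is sharp whenever $r>0$. The two distances agree on graphs with $a$ and $b$ independent cycles if $r\ge ab+a+b$, and this threshold is sharp for all $a$ and $b$. On every closed surface, orientable or not, a signed edit distance equals the natural pseudo-distance, for all Morse and all piecewise linear functions.
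\end{abstract}

\maketitle

\section*{Introduction}

The Reeb graph of a function on a manifold $\M$ records how the components of its level sets appear, merge, split and vanish. A distance between such graphs is \emph{stable} if it never exceeds the uniform distance between the functions. Among the stable distances there is a largest one, which retains as much information as stability permits. We call it \emph{optimal}. The problem considered here is to describe it in terms of the graphs alone.

Di Fabio and Landi solved this problem for simple Morse functions on closed curves \cite{DL12} and on closed orientable surfaces \cite{DL16}. In both cases the optimal distance is an edit distance, and it equals the natural pseudo-distance $d_N$ of \cite{DF}. Edit operations that create and destroy cycles were proposed in \cite{BDL}; see \cite{BCLM} for a discussion of that proposal. Bauer, Landi and M\'emoli \cite{BLM} then described by zigzags of graphs the \emph{universal distance} $d_U$, the largest distance that is stable on all compact polyhedra at once. Bauer, Bjerkevik and Fluhr \cite{BBF} found the sharp constants relating $d_U$ to the functional distortion distance \cite{BGW} and the interleaving distance \cite{SMP}. Stability on one given manifold is a weaker requirement than stability on all polyhedra, so these results give only a lower bound for the optimal distance of $\M$.

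Our first result removes from \cite{DL16} both the restriction on the dimension and the orientability. For every closed connected manifold $\M$ of dimension $n\ge2$ we define an edit distance $d_E$, and prove that it is stable and optimal (Theorems \ref{stable} and \ref{optimal}). There are three operations: subdividing an edge, contracting an edge on which the function is constant, and changing the labels. If $n=2$, the vertices carry weights that account for the genus. If $n\ge3$, the manifold enters only through the corank $r$ of its fundamental group, and $d_E$ is the distance $d_E^r$ obtained by editing through graphs with at most $r$ independent cycles.

Our second result extends the equality with the natural pseudo-distance to all closed surfaces, and to all Morse functions and all piecewise linear (PL) functions (Theorem \ref{equal}). For closed surfaces, this answers the question about the PL category raised in \cite{DL16}. In the non-orientable case the graphs have to carry signs, as in the classification of Lychak and Prishlyak \cite{LP}.

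Our third result measures what is gained over the universal distance (Theorem \ref{compare}). If $R$ and $S$ have $a$ and $b$ independent cycles, and $r\ge\max\{a,b\}$, then
$$d_U(R,S)\le d_E^r(R,S)\le 2\,d_U(R,S).$$
The factor $2$ is attained whenever $r<a+b$. The first inequality is an equality for all such $R$ and $S$ if and only if $r\ge ab+a+b$. In particular, for $n\ge3$ the universal distance is optimal on $\M$ exactly when $H^1(\M;\Z)=0$. The main ingredient is a bound on the first Betti number of a space through which two Reeb graphs can be compared (Lemma \ref{betti}).

Section \ref{graphs} introduces the graphs and realizes them on $\M$. Section \ref{edit} defines the edit distances. Stability is proved in Section \ref{stab} and optimality in Section \ref{opt}. Section \ref{rel} contains the comparison with $d_U$.

Some questions are left open. For $a+b\le r<ab+a+b$ we only show that the supremum of $d_E^r/d_U$ lies between $3/2$ and $2$. We do not treat manifolds with boundary, or algorithms.

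\section{Labeled Reeb graphs of closed manifolds}\label{graphs}

Throughout, $\M$ is a closed connected smooth manifold of dimension $n\ge2$, and $\|\cdot\|$ is the maximum norm. We write $\F^0(\M)$ for the set of \emph{simple} Morse functions, those whose critical points have distinct values. Graphs are finite and connected, and may have loops and multiple edges. The first Betti number of a graph is denoted by $\beta$. The \emph{corank} of a space is the largest rank of a free quotient of its fundamental group.

\begin{defi}
A \emph{labeled graph} $G=(\Gamma,\ell)$ is a graph with a function $\ell:V(\Gamma)\to\R$, extended affinely to the edges. An edge is \emph{flat} if $\ell$ is constant on it. Any other edge at a vertex $v$ is \emph{lower} or \emph{upper}, according as $\ell$ decreases or increases along it from $v$. The \emph{reduction} $\overline G$ is obtained by collapsing all flat edges and then erasing the vertices that have exactly one lower and one upper edge. Labeled graphs of the form $\overline G$ are called \emph{Reeb graphs}.
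\end{defi}

We write $\ell$ for the labeling of any graph at hand. A continuous surjection between compact Hausdorff spaces is \emph{monotone} if its fibers are connected. Preimages of connected sets under such a map are connected, so compositions of monotone maps are monotone. A function $f:X\to\R$ \emph{has Reeb graph} $R_f$ if $f=\ell\circ p$ for a monotone map $p$ from $X$ to the Reeb graph $R_f$. The fibers of $p$ are then the components of the level sets of $f$. Morse functions on $\M$ and PL functions on compact connected polyhedra have Reeb graphs.

For $f\in\F^0(\M)$, the \emph{labeled Reeb graph} $\Gamma_f$ is, as in \cite{DL16}, the subdivision of $R_f$ that has one vertex for each critical point. Extrema give vertices of degree $1$. The other vertices have degree $2$ or $3$, and have both lower and upper edges.

The following fact is well known.

\begin{lem}\label{onto}
A monotone map from a compact connected polyhedron $X$ to a graph $R$ is surjective on fundamental groups. Hence $\beta(R)$ is at most the corank of $X$, and at most $\dim H_1(X;\Z_2)$.
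\end{lem}

\begin{proof}
Pull the universal covering $\widetilde R\to R$ back to a covering $\widetilde X\to X$. The map $\widetilde X\to\widetilde R$ is a proper surjection with connected fibers, so $\widetilde X$ is connected. Thus $\pi_1(X)$ acts transitively on the fiber $\pi_1(R)$.
\end{proof}

\begin{defi}
A \emph{system} in $\M$ is a finite family of disjoint, connected, closed, two-sided hypersurfaces, with disjoint product collars. Removing the open collars leaves compact connected \emph{pieces}. The \emph{dual graph} has a vertex $v$ for each piece $W_v$ and an edge for each hypersurface. Given a labeling $\ell$ of this graph, the \emph{model function} equals $\ell(v)$ on $W_v$ and is affine in the parameter of each collar.
\end{defi}

Discarding the hypersurface of a flat edge does not change the model function.

To realize graphs we use the following theorem \cite[Thm.~1]{Co}, \cite[Sect.~5]{Mic}: if $\M$ has corank $r$, then it contains a system of $r$ hypersurfaces with a single piece. The next proposition, and Lemma \ref{resolve} below, are close to Michalak's realization theorem \cite{Mic}. We prove them in the form that we need.

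\begin{prop}\label{real}
If $n\ge3$, every graph $\Gamma$ with $\beta(\Gamma)$ at most the corank of $\M$ is the dual graph of a smooth system in $\M$.
\end{prop}

\begin{proof}
Choose a spanning tree of $\Gamma$, and a system with a single piece $W$ and one hypersurface for each edge outside the tree. Assign the two boundary components of $W$ coming from a hypersurface to the two ends of its edge.

An edge $e$ of the tree divides the boundary components into two classes. Join a small ball in $W$ by disjoint arcs to the components of the first class. A regular neighborhood of the ball, the arcs and these components is connected, and so is its frontier, which is a connected sum. Its complement is connected because $n\ge3$. Cut $W$ along the frontier, assign the two new boundary components to the ends of $e$, and continue inductively on both sides.
\end{proof}

On a surface we also record the topology of the pieces.

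\begin{defi}\label{signed}
Let $n=2$. A \emph{weighted graph} for $\M$ is a labeled graph with integer weights $w(v)\ge0$, all even if $\M$ is orientable, such that
$$2\beta(\Gamma)+\sum_v w(v)=2-\chi(\M).$$
A \emph{signed graph} for $\M$ is a weighted graph together with
\begin{itemize}
\item a set of \emph{twisted} vertices, containing all vertices of odd weight and none of weight $0$;
\item a linear form $\omega$ on the $\Z_2$-cycles that avoid the twisted vertices.
\end{itemize}
We require that these data be trivial (no twisted vertex, and $\omega=0$) if and only if $\M$ is orientable.
\end{defi}

The dual graph of a system of curves is a signed graph in the following way. We set $w(v)=2-\chi(W_v)-\deg v$, and call $v$ twisted if $W_v$ is non-orientable. After orienting the other pieces, we let $\omega$ count, modulo $2$, the curves along a cycle across which the orientations disagree.

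\begin{prop}\label{unique}
Let $n=2$. Every signed graph $G$ for $\M$ is the dual graph of a system, which can be chosen smooth or PL. Any two model functions of $G$ differ by a homeomorphism of $\M$.
\end{prop}

\begin{proof}
By the classification of surfaces, $G$ determines each piece. Orient the untwisted pieces, represent $\omega$ by a cochain, and join the pieces by annuli, with disagreeing orientations where the cochain is $1$. The result has the Euler characteristic and the orientability of $\M$.

Now take two systems with dual graph $G$. Cohomologous cochains differ by reorientations of pieces, so we can orient the untwisted pieces in such a way that the two cochains coincide. Choose orientation preserving homeomorphisms between corresponding untwisted pieces, matching corresponding boundary circles. As the cochains coincide, these maps extend over all the collars, preserving the collar parameter. They then extend over the twisted pieces, because every homeomorphism of the boundary of a compact connected non-orientable surface extends to the surface.
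\end{proof}

A continuous function $f$ on a surface $\M$ is \emph{tame} if there are values $\min f=c_0<\dots<c_m=\max f$ such that, over each interval $]c_{i-1},c_i[$, $f$ is a trivial bundle whose fiber is a finite union of circles. Morse functions and PL functions are tame. Choose one level in each of these intervals. The components of these levels form a system, and each piece lies around one value $c_i$, which we take as its label. The dual graph is the \emph{signed Reeb graph} $G_f$. It is well defined up to subdivision by vertices of weight $0$.

For $f\in\F^0(\M)$, the piece around a vertex of $\Gamma_f$ of degree $1$, $2$ or $3$ is, respectively, a disk, a projective plane with two holes, or a pair of pants. We therefore regard $\Gamma_f$ as a weighted graph, with weight $1$ at the vertices of degree $2$ and weight $0$ elsewhere. Up to subdivision, it is $G_f$ without its signs.

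\section{Edit deformations and edit distances}\label{edit}

\begin{defi}\label{moves}
The \emph{elementary deformations} of a labeled graph are the following operations and their inverses.
\begin{itemize}
\item[(S)] Subdivide an edge by a vertex whose label lies weakly between the labels of the ends. The cost is $0$.
\item[(C)] Contract a flat edge; a loop is thereby deleted. The cost is $0$.
\item[(R)] Replace $\ell$ by any labeling $\ell'$. The cost is $\max_v|\ell(v)-\ell'(v)|$.
\end{itemize}
In a weighted or signed graph, the vertex created by (S) has weight $0$. If (C) merges two vertices, their weights are added, and the new vertex is twisted when one of them was. If (C) deletes a loop $e$, the weight of its vertex grows by $2$, and the vertex is twisted when it already was or when $\omega(e)=1$. Cycles that still avoid the twisted vertices keep their value of $\omega$.

A \emph{deformation} is a finite sequence of elementary deformations, and its \emph{cost} is the sum of their costs.
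\end{defi}

On a surface, (S) doubles a curve of the system, and (C) is the usual rule for the dual graph when a curve is discarded. The reduction $\overline G$ of a \emph{weighted} graph is formed with these rules, and only vertices of weight $0$ are erased. In particular, the weighted graph $\Gamma_f$ is its own reduction. With or without weights, (S) and (C) leave $\overline G$ unchanged, and $G$ can be deformed into $\overline G$ at no cost.

\begin{defi}
We consider the infimum of the costs of the deformations that turn one graph into a graph isomorphic to another. It is denoted by
\begin{itemize}
\item $d_E^r$, if all the graphs in the sequence are labeled graphs with $\beta\le r$;
\item $d_E^w$, if they are weighted graphs for the surface $\M$;
\item $d_E^\pm$, if they are signed graphs for the surface $\M$.
\end{itemize}
The \emph{edit distance} $d_E$ of $\M$ is $d_E^w$ if $n=2$. If $n\ge3$, it is $d_E^r$, where $r$ is the corank of $\M$.
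\end{defi}

Each of these is a pseudo-metric. It is finite because any two graphs of the same class become isomorphic once all labels are set to $0$ and all edges are contracted. Clearly $d_E^w\le d_E^\pm$, with equality on orientable surfaces.

The \emph{universal distance} between Reeb graphs is
$$d_U(R,S)=\inf\|\ell\circ p-\ell\circ q\|,$$
where $p:X\to R$ and $q:X\to S$ range over monotone maps with a common domain. The projections from a fiber product of monotone maps are monotone, and this gives the triangle inequality \cite{BLM}. Taking $X=\Gamma$ for each deformation of type (R), we get
\begin{equation}\label{lower}
d_U(R,S)\le d_E^r(R,S).
\end{equation}
The \emph{natural pseudo-distance} is $d_N(f,g)=\inf_\xi\|f-g\circ\xi\|$, where $\xi$ ranges over the homeomorphisms of $\M$. On a surface, $\xi$ may be restricted to PL homeomorphisms \cite[Ch.~6]{Mo} or to diffeomorphisms \cite[Sect.~5]{DL16}, since both are uniformly dense.

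\section{Stability}\label{stab}

The aim of this section is the following result.

\begin{theorem}\label{stable}
\begin{enumerate}
\item Let $X$ be a compact connected polyhedron of corank at most $r$. If $f,g:X\to\R$ have Reeb graphs, then $d_E^r(R_f,R_g)\le\|f-g\|$.
\item If $f,g$ are tame functions on a closed surface, then $d_E^\pm(G_f,G_g)\le d_N(f,g)$.
\end{enumerate}
In particular, $d_E(\Gamma_f,\Gamma_g)\le\|f-g\|$ for every $\M$ and all $f,g\in\F^0(\M)$.
\end{theorem}

We begin with linear paths of PL functions. The first part of the next lemma is essentially the argument of \cite{BLM}, with the number of cycles kept in view.

\begin{lem}\label{PL}
Let $f,g$ be PL functions on a compact connected polyhedron $X$, and let $h_t=(1-t)f+tg$.
\begin{enumerate}
\item If $\beta(R_{h_t})\le r$ for all $t\in[0,1]$, then $d_E^r(R_f,R_g)\le\|f-g\|$.
\item If $X$ is a closed surface, then $d_E^\pm(G_f,G_g)\le\|f-g\|$.
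\end{enumerate}
\end{lem}

\begin{proof}
Triangulate $X$ so that $f$ and $g$ are affine on simplices. The weak order that $h_t$ induces on the vertices changes at finitely many $t$. Cut $[0,1]$ at these values, and cut each resulting interval at its midpoint. Since $\|h_s-h_t\|=|s-t|\,\|f-g\|$, it suffices to treat one of the final intervals. So, by symmetry, we may assume that $f(v)\le f(v')$ implies $g(v)\le g(v')$ for all vertices $v,v'$.

Let $c_0<\dots<c_m$ be the values of $f$ at the vertices, and $c_0'\le\dots\le c_m'$ the corresponding values of $g$. Let $\theta$ send $c_i$ to $c_i'$ and be affine in between. Relabeling by $\theta$ costs $\max_i|c_i-c_i'|=\|f-g\|$.

(1) Subdivide $R_f$ at all the levels $c_i$, relabel by $\theta$, and reduce. The result is the Reeb graph of $\theta\circ f$. On each simplex $\sigma$, the functions $\theta\circ f$ and $g$ have convex level sets and the same range $I_\sigma$. Glue the intervals $I_\sigma$ along the inclusions $I_\tau\subseteq I_\sigma$ given by faces $\tau\subseteq\sigma$. This gives a labeled graph without flat edges, and each of the two functions induces a monotone map from $X$ to it. Hence $R_{\theta\circ f}\cong R_g$.

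(2) The graph $G_f$ is dual to levels $f^{-1}(t_i)$ with $c_{i-1}<t_i<c_i$. Relabeling by $\theta$ and contracting the flat edges discards the levels with $c_{i-1}'=c_i'$. The remaining levels $f^{-1}(t_i)$ and the corresponding levels $g^{-1}(\theta(t_i))$ cross the same edges of the triangulation in the same order, and are straight in each triangle. A homeomorphism preserving every simplex therefore carries the first family to the second, respecting the labels of the pieces. So the graph obtained is $G_g$.
\end{proof}

To leave the PL category we bound $d_E^r$ in terms of $d_U$. As in \cite{BBF}, we compare two graphs through a subspace of their product.

\begin{defi}
An \emph{$\eps$-coupling} of subdivided Reeb graphs $R,S$ is a subcomplex $Z$ of the product cell complex $R\times S$ such that both projections of $Z$ are monotone and $|\ell(x)-\ell(y)|\le\eps$ for all $(x,y)\in Z$.
\end{defi}

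\begin{lem}\label{coupling}
If $\eps>d_U(R,S)$, then suitable subdivisions of $R$ and $S$ have an $\eps$-coupling.
\end{lem}

\begin{proof}
Take monotone maps $p:X\to R$ and $q:X\to S$ with $\|\ell\circ p-\ell\circ q\|<\eps$. Let $Z$ be the union of the closed cells of $R\times S$ that meet $(p,q)(X)$. For fine subdivisions the required inequality holds on $Z$. Given $x\in R$, let $A$ be the union of the closed cells containing $x$. The fiber of $Z$ over $x$ is the union of the closed cells of $S$ that meet the non-empty connected set $q(p^{-1}(A))$. So it is non-empty and connected. The other projection is treated in the same way.
\end{proof}

This proof applies to quotient maps with connected fibers from an arbitrary space. Hence our definition of $d_U$ agrees with that of \cite{BLM}, which uses polyhedra, and with that of \cite{BBF}, which uses all spaces.

The thickening in the next proof is a one-sided variant of the smoothing of \cite{SMP}.

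\begin{lem}\label{two}
If $\beta(R),\beta(S)\le r$, then $d_E^r(R,S)\le2\,d_U(R,S)$.
\end{lem}

\begin{proof}
Let $Z$ be an $\eps$-coupling, and let $f,g$ be the PL functions on $Z$ pulled back from $R,S$. On $Z\times[0,1]$ define PL functions
$$F_0(z,s)=f(z),\qquad F_1(z,s)=g(z),$$
$$H(z,s)=\operatorname{median}\{f(z)-s\eps,\ g(z),\ f(z)+s\eps\}.$$
Then $F_0$ and $F_1$ have Reeb graphs $R$ and $S$. Moreover $H(z,0)=f(z)$, $H(z,1)=g(z)$, and $H(z,s)$ lies between these values. So $H$ is within $\eps$ of both $F_0$ and $F_1$.

Let $h$ be a convex combination of $F_0$ and $H$. It equals $f$ on $Z\times\{0\}$. Therefore the map $Z\times\{0\}\to R_h$ is constant on the components of the level sets of $f$, and factors through $R$. By Lemma \ref{onto}, applied to $Z\times[0,1]$, this map is surjective on fundamental groups. Hence $\beta(R_h)\le\beta(R)\le r$, and Lemma \ref{PL} gives $d_E^r(R,R_H)\le\eps$. Using $Z\times\{1\}$, we get $d_E^r(R_H,S)\le\eps$ in the same way. Now apply Lemma \ref{coupling}.
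\end{proof}

\begin{lem}\label{model}
If $f$ is a tame function on a surface and $m$ is a model function of $G_f$, then $d_N(f,m)=0$.
\end{lem}

\begin{proof}
For small $\eta>0$, take the components of the sets $f^{-1}([c_{i-1}+\eta,c_i-\eta])$ as collars, parameterized by $f$. The resulting model function is within $\eta$ of $f$. By Proposition \ref{unique} it differs from $m$ by a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
(1) Choose PL functions $f',g'$ within $\eta$ of $f,g$. By Lemma \ref{onto}, all Reeb graphs of functions on $X$ have $\beta\le r$. Apply Lemma \ref{two} to the pairs $f,f'$ and $g,g'$, and Lemma \ref{PL} to the pair $f',g'$. This gives
$$d_E^r(R_f,R_g)\le2\eta+\|f'-g'\|+2\eta\le\|f-g\|+6\eta,$$
and $\eta>0$ is arbitrary.

(2) Let $m,m'$ be PL model functions of $G_f,G_g$. Up to subdivision, their signed Reeb graphs are again $G_f,G_g$. By Lemma \ref{PL}, $d_E^\pm(G_f,G_g)\le\|m-m'\circ\xi\|$ for every PL homeomorphism $\xi$. The infimum of the right-hand side is $d_N(m,m')$, which equals $d_N(f,g)$ by Lemma \ref{model}.

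The last assertion follows from (1) if $n\ge3$, since $\M$ is triangulable, and from (2) if $n=2$.
\end{proof}

\section{Optimality}\label{opt}

On surfaces, model functions also give the reverse inequality.

\begin{theorem}\label{equal}
For all tame functions $f,g$ on a closed connected surface,
$$d_E^\pm(G_f,G_g)=d_N(f,g).$$
\end{theorem}

\begin{proof}
By Proposition \ref{unique}, a signed graph determines its model function up to homeomorphism. A deformation of type (C) does not change this function. One of type (S) changes it as little as we please, if the new piece is a thin annulus suitably placed in the collar. One of type (R) changes it, in the maximum norm, by exactly its cost. So the cost of any deformation from $G_f$ to $G_g$ is at least the natural pseudo-distance between their model functions. By Lemma \ref{model}, $d_N(f,g)\le d_E^\pm(G_f,G_g)$. Theorem \ref{stable} completes the proof.
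\end{proof}

For simple Morse functions on an orientable surface, $d_E$ thus coincides with the edit distance of \cite{DL16}, as both equal $d_N$. The signs cannot be omitted in general. The connected sum of three projective planes arises by gluing a M\"obius band either to a torus with a hole or to a Klein bottle with a hole. This gives two functions with the same labeled Reeb graph. On an interval of values, the sublevel sets of one are orientable and those of the other are not, so $d_N>0$.

For the labeled Reeb graphs themselves the result is as follows.

\begin{theorem}\label{optimal}
Let $\M$ be a closed connected manifold of dimension $n\ge2$. Let $d$ be a pseudo-metric on the isomorphism classes of the graphs $\Gamma_f$ such that $d(\Gamma_f,\Gamma_g)\le\|f-g\|$ for all $f,g\in\F^0(\M)$. Then
$$d(\Gamma_f,\Gamma_g)\le d_E(\Gamma_f,\Gamma_g)\qquad\text{for all }f,g\in\F^0(\M).$$
\end{theorem}

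The graphs that occur in a deformation need not come from simple Morse functions, so we have to perturb them. Let $R$ be the reduction of a labeled graph if $n\ge3$, or of a weighted graph if $n=2$. For small $\eta>0$, an \emph{$\eta$-resolution} of $R$ is obtained by replacing each vertex $v$ with an increasing path whose labels lie in $]\ell(v)-\eta,\ell(v)+\eta[$. Along this path, in this order:
\begin{itemize}
\item the lower edges of $v$ merge one at a time, at vertices of degree $3$; if there is no lower edge, the path starts at a vertex of degree $1$;
\item if $n=2$, there are $w(v)$ vertices of degree $2$ and weight $1$;
\item the upper edges of $v$ separate one at a time, at vertices of degree $3$; if there is no upper edge, the path ends at a vertex of degree $1$.
\end{itemize}
All labels are required to be distinct. For $f\in\F^0(\M)$, the graph $\overline{\Gamma_f}$ is an $\eta$-resolution of itself.

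\begin{lem}\label{resolve}
Let $G$ be the dual graph of a smooth system, labeled without flat edges, and let $m$ be its model function. If $n=2$, assume that each piece is planar or non-orientable. If $\eta$ is small enough, then for every $\eta$-resolution $R^\eta$ of $\overline G$ there is $f\in\F^0(\M)$ with $\overline{\Gamma_f}\cong R^\eta$ and $\|f-m\|\le2\eta$.
\end{lem}

\begin{proof}
Call a boundary component of $W_v$ lower or upper according to its edge. We construct a simple Morse function $W_v\to[\ell(v)-\eta,\ell(v)+\eta]$ that takes the two extreme values exactly on the lower and the upper boundary. Its critical points are to form the prescribed path, except that further vertices of degree $2$ are allowed if $n\ge3$. (The path is empty if $v$ is erased in $\overline G$.) This suffices. Indeed, we can compose with diffeomorphisms of the intervals to obtain the prescribed labels and distinct critical values, and then extend over the collars without critical points, staying within $2\eta$ of $m$.

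Let $n=2$. Stack disks, pairs of pants and projective planes with two holes, with their standard Morse functions, as the path prescribes. The resulting surface has the same Euler characteristic and number of boundary circles as $W_v$. Like $W_v$, it is orientable exactly when $w(v)=0$. So it is diffeomorphic to $W_v$, with any desired matching of the boundary circles.

Let $n\ge3$. If $W_v$ has no lower boundary, remove a ball, which will contain a single minimum, and count its boundary as lower. Proceed similarly if there is no upper boundary. Join the first lower component to each of the other lower components by an arc, and do the same for the upper ones, all arcs being disjoint. Neighborhoods of the lower arcs are $1$-handles on a collar of the lower boundary, and we attach them in the prescribed order. Dually, the upper arcs give $(n-1)$-handles.

What remains is a connected cobordism between two non-empty connected manifolds. By \cite[Thms.~4.8 and 8.1]{Mi}, it has a simple Morse function without critical points of index $0$ or $n$, whose critical values are ordered by index. Going up from the bottom, a critical point of index between $1$ and $n-2$ keeps the level connected. The same holds for a critical point of index $n-1$ when going down from the top. So all regular levels are connected, and this part contributes only vertices of degree $2$.
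\end{proof}

The next lemma shows that, from dimension three on, no stable distance can detect vertices of degree $2$.

\begin{lem}\label{invisible}
Let $d$ be as in Theorem \ref{optimal}. If $\overline{\Gamma_f}\cong\overline{\Gamma_g}$, then $d(\Gamma_f,\Gamma_g)=0$.
\end{lem}

\begin{proof}
For $n=2$ the hypothesis says that $\Gamma_f\cong\Gamma_g$. Let $n\ge3$, and let $R$ be the common reduction. We use two modifications of a simple Morse function $f$.

\emph{Inserting a pair.} By \cite[Lemma 8.2]{Mi} there is a function $\phi$ on $\R^n$, equal to $x_1$ outside a compact set, with exactly two critical points. They are non-degenerate, the lower one of index $1$ and the upper one of index $2$. After a translation, the critical values have opposite signs. The levels below and above both critical values are copies of $\R^{n-1}$. Those in between arise from $\R^{n-1}$ by a $0$-surgery, and are connected because $n\ge3$. The critical levels are continuous images of nearby levels, so they are connected too.

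Near a regular point $x$ of $f$, take coordinates centered at $x$ in which $f=f(x)+x_1$. Replace $x_1$ by $s\phi(\,\cdot\,/s)$, for a small generic $s>0$. The change is arbitrarily small and is supported in a small box. Each level still meets this box in a connected set, with the same trace on its boundary. Hence $R_f$ is unchanged, and $\Gamma_f$ gains two vertices of degree $2$, just below and just above the image of $x$. If $x$ lies over a vertex of degree $3$, they fall on a lower and an upper edge of that vertex. Each such pair of edges occurs for a suitable $x$.

\emph{Moving the labels.} Let $\ell'$ be an injective labeling of $\Gamma_f$ that orients every edge as $\ell$ does. Over each edge, compose $f$ with an increasing diffeomorphism from the old range to the new one, which is a translation near both ends and is uniformly close to the affine map. We obtain a simple Morse function with the same graph and labeling $\ell'$. Its distance from $f$ is arbitrarily close to $\max|\ell-\ell'|$.

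Now compare, on each edge of $R$, the numbers of vertices of degree $2$ in $\Gamma_f$ and $\Gamma_g$. The number of critical points of a Morse function is congruent to $\chi(\M)$ modulo $2$, so the parities differ on an even number of edges. As $R$ is connected, inserting pairs at vertices of degree $3$ makes all the parities agree. Inserting pairs inside edges then makes the numbers agree. Let $K$ bound these numbers.

Next, for both functions, insert a pair near each of $N$ equally spaced points on every edge of $R$. On an edge with range $[c,c']$, the $j$-th vertex of degree $2$ from below has between $j-K-1$ and $j$ of these new vertices below it. So, in both graphs, its label is $c+j(c'-c)/(2N)+O(1/N)$. The two graphs are now isomorphic as oriented graphs, and their labels differ by $O(1/N)$. Moving the labels shows that their $d$-distance is $O(1/N)$. All the insertions together change $f$ and $g$ as little as we please, so letting $N\to\infty$ gives $d(\Gamma_f,\Gamma_g)=0$.
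\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We have $d(\Gamma_f,\Gamma_g)\le\|f-g\circ\xi\|$ for every diffeomorphism $\xi$. If $\M$ is an orientable surface, this gives $d\le d_N=d_E$ by Theorem \ref{equal}. We now exclude this case.

Take a deformation from $\Gamma_f$ to $\Gamma_g$. Let $(\Gamma_i,\ell_i)\to(\Gamma_i,\ell_i')$, $i=1,\dots,N$, be its steps of type (R), with costs $c_i$. The other steps preserve reductions, so there are graphs $R_0=\overline{\Gamma_f},R_1,\dots,R_N=\overline{\Gamma_g}$ with
$$\overline{(\Gamma_i,\ell_i)}\cong R_{i-1},\qquad\overline{(\Gamma_i,\ell_i')}\cong R_i.$$
Contract the edges that are flat for both $\ell_i$ and $\ell_i'$, and split the step at a generic convex combination of the two labelings. This does not change the total cost. So we may assume that, for each $i$, at most one of $\ell_i,\ell_i'$ has flat edges.

We realize $\Gamma_i$ by a smooth system. If $n\ge3$, we use Proposition \ref{real}. If $\M$ is a non-orientable surface, we use Proposition \ref{unique} with the following signs. Every vertex of positive weight is twisted. Consider the components of the union of the flat edges. In each component that is not a tree and has only vertices of weight $0$, choose a non-zero cycle. These cycles are disjoint, so we can take $\omega$ equal to $1$ on each of them. If there is neither a twisted vertex nor a chosen cycle, then $2\beta(\Gamma_i)=2-\chi(\M)>0$, and we take any $\omega\ne0$. With these signs every piece is planar or non-orientable, both before and after the curves of the flat edges are discarded.

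The model functions $m_i,m_i'$ of $\ell_i,\ell_i'$ on this system satisfy $\|m_i-m_i'\|=c_i$. For small $\eta$, fix an $\eta$-resolution $R_i^\eta$ of each $R_i$, with $R_0^\eta=R_0$ and $R_N^\eta=R_N$. After discarding the hypersurfaces of flat edges, Lemma \ref{resolve} gives $f_i,f_i'\in\F^0(\M)$ within $2\eta$ of $m_i,m_i'$, with
$$\overline{\Gamma_{f_i}}\cong R_{i-1}^\eta,\qquad\overline{\Gamma_{f_i'}}\cong R_i^\eta.$$
By Lemma \ref{invisible}, $d$ vanishes between the graphs of $f$ and $f_1$, of $f_i'$ and $f_{i+1}$, and of $f_N'$ and $g$. Therefore
$$d(\Gamma_f,\Gamma_g)\le\sum_{i=1}^N\|f_i-f_i'\|\le\sum_{i=1}^Nc_i+4N\eta.$$
Let $\eta\to0$ and take the infimum over all deformations.
\end{proof}

Theorem \ref{equal} has no analogue for labeled Reeb graphs when $n\ge3$. Inserting a pair changes the persistence diagrams, and so moves a function by a positive natural pseudo-distance \cite{CEH}. By Lemma \ref{invisible}, no stable distance between labeled Reeb graphs sees this change.

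\section{Relationships with the universal distance}\label{rel}

In this section we determine when the bound on the number of cycles affects the edit distance.

\begin{theorem}\label{compare}
Let $a,b\ge0$ and $r\ge\max\{a,b\}$ be integers, and let $R,S$ range over the Reeb graphs with $\beta(R)=a$ and $\beta(S)=b$.
\begin{enumerate}
\item For all $R,S$, we have $d_U(R,S)\le d_E^r(R,S)\le2\,d_U(R,S)$.
\item If $r\ge ab+a+b$, then $d_E^r(R,S)=d_U(R,S)$ for all $R,S$.
\item If $r<a+b$, then $d_E^r(R,S)=2\,d_U(R,S)>0$ for some $R,S$.
\item If $r<ab+a+b$, then $d_E^r(R,S)\ge\frac32\,d_U(R,S)>0$ for some $R,S$.
\end{enumerate}
\end{theorem}

The proof rests on one lemma and two examples.

\begin{lem}\label{betti}
Let $\beta(R)=a$ and $\beta(S)=b$. If $Z$ is maximal under inclusion among the $\eps$-couplings of given subdivisions of $R$ and $S$, then
$$\dim H_1(Z;\Z_2)\le ab+a+b.$$
\end{lem}

\begin{proof}
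All chains have coefficients in $\Z_2$ and are identified with their supports. For a cell $\sigma$ of $R$, let $Z^\sigma\subseteq S$ be the fiber of $Z$ over an interior point of $\sigma$. For a cell $\tau$ of $S$, define $Z_\tau\subseteq R$ likewise. These are non-empty connected subgraphs. For an edge $e$, let $e^-<e^+$ be the labels of its ends.

Order the edges of $R$ so that $e^-$ is non-increasing, and build a spanning tree $T$ by accepting each edge that closes no cycle with the earlier ones. Do the same in $S$, and let $B$ be the set of the $b$ edges rejected there. Then:
\begin{itemize}
\item[(i)] two vertices of $R$ that are joined by a path in $\{\ell\ge c\}$ are joined by a path in $T\cap\{\ell\ge c\}$;
\item[(ii)] every non-zero cycle of $S$ contains an edge $u\in B$ with $u^-$ equal to the minimum of $\ell$ on the cycle, namely its last edge in the order.
\end{itemize}

The space $Z$ is the union of the sets $v\times Z^v$ and $e\times Z^e$, over the vertices $v$ and edges $e$ of $R$. As all fibers are connected, the Mayer--Vietoris sequence gives an exact sequence
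$$\bigoplus_vH_1(Z^v)\longrightarrow H_1(Z)\longrightarrow H_1(R)\longrightarrow0.$$
We must show that the kernel of the first map has codimension at most $b+ab$. The families of cycles $\xi=(\xi_v)$ with $\sum_v\xi_v=0$ in $H_1(S)$ form a subspace $\Xi$ of codimension at most $b$. We shall define a linear map $\Phi:\Xi\to H_1(R)^B$ and show that its kernel maps to zero in $H_1(Z)$. Since $H_1(R)^B$ has dimension $ab$, this will prove the lemma.

Let $\xi\in\Xi$. For an edge $s$ of $S$, let $\xi[s]$ be the sum of the vertices $v$ with $s\in\xi_v$. It consists of an even number of vertices of $Z_s$. Let $\alpha[s]$ be the unique $1$-chain in $T$ with boundary $\xi[s]$, and write
$$\alpha=\sum_s\alpha[s]\times s=\sum_{e\in T}e\times\alpha_e.$$
Here $\alpha_e$ is the sum of the $\xi_v$ over the vertices on one side of $e$ in $T$, so it is a cycle of $S$. It follows that $\partial\alpha=\sum_vv\times\xi_v$.

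For each $u\in B$, fix a spanning tree of $Z_u$, independently of $\xi$. Let $\gamma[u]$ be the unique $1$-chain in that tree with boundary $\xi[u]$. Set
$$\Phi(\xi)=(\alpha[u]+\gamma[u])_{u\in B}.$$

Assume that $\Phi(\xi)=0$. We claim that $Z\cup\alpha$ is an $\eps$-coupling. For $u\in B$ we have $\alpha[u]=\gamma[u]\subseteq Z_u$, that is,
\begin{equation}\label{inZ}
u\in B\text{ and }u\in\alpha_e\quad\Longrightarrow\quad e\times u\subseteq Z.
\end{equation}

Let $e\times s$ be a square of $\alpha$. The connected graph $Z_s$ lies in $\{\ell\ge s^+-\eps\}$. By (i), so does $\alpha[s]$, and hence $s^+-e^-\le\eps$. By (ii), the component of $\alpha_e$ containing $s$ has an edge $u\in B$ with $u^-\le s^-$. By \eqref{inZ}, $e^+-s^-\le e^+-u^-\le\eps$. Thus $|\ell(x)-\ell(y)|\le\eps$ on $e\times s$.

It remains to check the fibers. The fiber over $x\in R$ is enlarged by the cycles $\alpha_e$ with $x\in e$. By (ii) and \eqref{inZ}, each component of $\alpha_e$ meets $Z^e$, which lies in the old fiber. The fiber over $y\in S$ is enlarged by the forests $\alpha[s]$ with $y\in s$. Each component of $\alpha[s]$ has a leaf, which belongs to $\xi[s]\subseteq Z_s$ and hence to the old fiber. So all fibers stay connected, and the claim is proved.

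By maximality, $\alpha\subseteq Z$. Hence $\sum_vv\times\xi_v$ bounds in $Z$, as required.
\end{proof}

Both examples use the following observation. Suppose that $d_E^r(R,S)<2t$. Stop a deformation of cost less than $2t$ when half of its cost has been spent, splitting a relabeling if necessary. This gives a Reeb graph $Q$ with $\beta(Q)\le r$ and, by \eqref{lower}, with $d_U(R,Q)<t$ and $d_U(Q,S)<t$. Taking a fiber product, we get a space $X$ with monotone maps $p,\pi,q$ to $R,Q,S$. The functions $f,h,g$ pulled back from these three graphs satisfy
\begin{equation}\label{mid}
\|f-h\|<t,\qquad\|g-h\|<t.
\end{equation}
We also recall that closed connected subsets of a graph are subgraphs of a subdivision.

\begin{exa}\label{ex1}
Let $R$ be the segment $[-3,13]$ with $[-2,2]$ replaced by parallel edges $e_0,\dots,e_a$. Let $S$ be the same segment with $[8,12]$ replaced by $b+1$ parallel edges. On the graph that has both bundles, label the ends of the bundles first by $(-2,2,10,10)$ and then by $(0,0,8,12)$. The reductions are $R$ and $S$, so $d_U(R,S)\le2$.

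Suppose that $d_E^r(R,S)<4$, and use \eqref{mid} with $t=2$. The closed connected sets $P_i=\pi(p^{-1}(e_i))$ lie in $\{|\ell|<4\}$. They have a common point $y_-$ with $\ell(y_-)<0$ and a common point $y_+$ with $\ell(y_+)>0$, coming from the ends of the bundle. No two of them share a point at level $0$: the preimage of such a point is connected and satisfies $|f|<2$, so it lies over a single open edge. Choose an arc from $y_-$ to $y_+$ in each $P_i$. Each arc has a point that lies on no other, so $Q$ has $a$ independent cycles in $\{|\ell|<4\}$. In the same way it has $b$ independent cycles in $\{|\ell-10|<4\}$. Hence $r\ge a+b$.
\end{exa}

\begin{exa}\label{ex2}
Let $\Theta$ and $\Theta'$ consist of $a+1$ and $b+1$ parallel edges, respectively, from level $-2$ to level $2$. Let $x_i$ be the point at level $-1$ on the $i$-th edge of $\Theta$, and $y_j$ the point at level $1$ on the $j$-th edge of $\Theta'$. Number the pairs $(i,j)$ by $k=1,\dots,N$, where $N=(a+1)(b+1)$. For the $k$-th pair, attach at $x_i$ and at $y_j$ an edge rising to a free end at level $10(k+1)$, called \emph{branch} $k$. At the top vertex of each of $\Theta,\Theta'$, attach a branch $0$ rising to level $10$. Call the resulting graphs $R$ and $S$.

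Consider the set $\{(x,y)\in\Theta\times\Theta':|\ell(x)-\ell(y)|\le2\}$. Each of its fibers is the preimage of an interval in $\Theta$ or $\Theta'$ and contains the top or the bottom vertex, so it is connected. Adding the diagonals of the products of corresponding branches shows that $d_U(R,S)\le2$.

Suppose that $d_E^r(R,S)<3$, and use \eqref{mid} with $t=3/2$, so that $\|f-g\|<3$. The part of branch $k$ of $S$ above level $6$ has a connected preimage, on which $f>3$. This preimage thus lies over a single branch $\sigma(k)$ of $R$. Comparing the levels of the free ends shows that $\sigma(k)\ge k$ and that $\sigma$ is onto. Hence $\sigma(k)=k$ for all $k$.

Let $(i,j)$ be the $k$-th pair. Consider the arc of $S$ that descends branch $k$ to $y_j$ and then rises to the end of branch $0$. Its preimage is connected, and has points over branches $k$ and $0$ of $R$. So it contains a point $z_{ij}$ with $p(z_{ij})=x_i$. There $f=-1$ and $1\le g<2$. Thus $q(z_{ij})$ lies in the component of $\{|\ell|<2\}$ that contains $y_j$.

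The sets $\{\ell\ge1\}\subseteq S$ and $\{\ell\le-1\}\subseteq R$ are connected. So $U=\pi(\{g\ge1\})$ and $D=\pi(\{f\le-1\})$ are closed connected subsets of $Q$. Their intersection contains all the points $\pi(z_{ij})$ and lies in $\{|\ell|<1/2\}$. A component of $U\cap D$ has a connected preimage on which $|f|<2$ and $|g|<2$, and this preimage contains at most one of the $z_{ij}$. Hence $U\cap D$ has at least $N$ components. By the Mayer--Vietoris sequence,
$$r\ge\beta(U\cup D)\ge N-1=ab+a+b.$$
\end{exa}

\begin{proof}[Proof of Theorem \ref{compare}]
Statement (1) combines \eqref{lower} and Lemma \ref{two}.

For (2), let $\eps>d_U(R,S)$. By Lemma \ref{coupling} there is an $\eps$-coupling, and we enlarge it to a maximal one $Z$. By Lemmas \ref{betti} and \ref{onto}, the Reeb graph of every PL function on $Z$ has $\beta\le ab+a+b\le r$. Lemma \ref{PL}, applied on $Z$, gives $d_E^r(R,S)\le\eps$.

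Statements (3) and (4) follow from Examples \ref{ex1} and \ref{ex2}, together with (1).
\end{proof}

\begin{cor}
Let $n\ge3$. If $H^1(\M;\Z)=0$, then $d_E(\Gamma_f,\Gamma_g)=d_U(R_f,R_g)$ for all $f,g\in\F^0(\M)$. Otherwise, the least constant $C$ such that $d_E(\Gamma_f,\Gamma_g)\le C\,d_U(R_f,R_g)$ for all $f,g\in\F^0(\M)$ is $2$.
\end{cor}

\begin{proof}
The corank $r$ vanishes exactly when $H^1(\M;\Z)=0$. In that case all the graphs are trees, and Theorem \ref{compare}(2) applies. If $r\ge1$, take $R,S$ from Example \ref{ex1} with $a=b=r$. By Proposition \ref{real} they are the Reeb graphs of model functions on $\M$. Approximate these uniformly by simple Morse functions. By Theorem \ref{stable} and \eqref{lower}, the two distances between the approximations tend to $d_E^r(R,S)=4$ and $d_U(R,S)=2$.
\end{proof}

\begin{cor}
Let $n\ge3$. On the Reeb graphs of simple Morse functions on $\M$, the functional distortion distance $d_{FD}$ and the interleaving distance $d_I$ satisfy
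$$d_{FD}\le d_E\le6\,d_{FD},\qquad d_I\le d_E\le10\,d_I.$$
\end{cor}

\begin{proof}
By \cite{BBF}, $d_{FD}\le d_U\le3\,d_{FD}$ and $d_I\le d_U\le5\,d_I$. Combine these inequalities with Theorem \ref{compare}(1).
\end{proof}

\end{document}
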